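\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{Worms with infinite second moment percolate: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random length worms model, a Poisson$(v)$ number of simple random
walks of random length $L$ start from each site of $\Z^d$. R\'ath and Rokob
proved by a multi-scale construction that, for $d\ge5$, the visited set
percolates for every $v>0$ when $L$ has mass function proportional to
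$(\ln\ln\ell)^{\varepsilon}/(\ell^3\ln\ell)$ with $\varepsilon>0$. We prove
this by a single second moment computation. The proof needs only
$\E[L^2]=\infty$, which is the optimal condition and answers a question of
theirs. It also shows that the critical intensity is of order $1/\E[L^2]$,
uniformly over all length distributions.
\end{abstract}

\section{Introduction}

Let $v>0$ and let $L$ be a random positive integer with mass function $m$.
From each site of $\Z^d$ start a Poisson$(v)$ number of simple random walks,
called \emph{worms}. Each worm has its own copy of $L$, its \emph{length}, and
makes $L-1$ steps. All these choices are independent. Let $\cS^v$ be the set
of visited sites. It \emph{percolates} if it has an infinite nearest-neighbour
connected component. Let $v_c$ be the infimum of those $v$ for which this
happens almost surely.

\paragraph{Previous results.}
The model was introduced by R\'ath and Rokob \cite{RR}. A first moment argument
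\cite[Lemma 1.6]{RR} gives
\begin{equation}\label{eq:lower}
 v_c\ \ge\ \frac{1}{(2d+1)\,\E[L^2]}.
\end{equation}
Their main theorem is a near converse.

\begin{theoremA}[{\cite[Theorem 1.9]{RR}}]
Let $d\ge5$, $\varepsilon>0$, $\ell_0\ge e^e$, and
\begin{equation}\label{eq:loglog}
 m(\ell)=c\,\frac{(\ln\ln\ell)^{\varepsilon}}{\ell^3\ln\ell}\,\ind[\ell\ge\ell_0],
\end{equation}
where $c$ is the normalising constant. Then for every $v>0$ the set $\cS^v$
percolates almost surely.
\end{theoremA}

Their proof \cite[Sections 4--7]{RR} is the only earlier one that I know of.
It uses estimates on capacities and hitting probabilities, a multi-scale
induction that doubles the capacity-to-length ratio of a cluster at each scale,
coarse graining, and dynamic renormalisation. They ask whether $\E[L^2]=\infty$
alone implies $v_c=0$ for $d\ge5$ \cite[Question 1.11 and Remark 1.10(vi)]{RR}.
Pete and Rokob \cite{PR} proved the analogous statement on nonamenable
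unimodular transitive graphs, and record the question on $\Z^d$ as open.

More is known when the lengths live on a single scale and one considers the
graph of traversed edges. For $d\ge 5$, Cai and Zhang \cite{CZ} showed that the
threshold is of order $1/\E[L^2]$ for geometric $L$ of large mean; see
\cite{EP} for Wiener sausages. Bi, Cai, Li, R\'ath and Zhang \cite{BCLRZ} found
the exact asymptotic constant as $\E L\to\infty$, for families of laws in which
lengths of order $\E L$ carry almost all of $\E[L^2]$. The law
\eqref{eq:loglog} is not of this kind: the contribution of each dyadic scale to
$\E[L^2]$ tends to zero.

\paragraph{What is new.}
For $\xi\in[-\pi,\pi]^d$ put
\[
 \phi(\xi)=\frac1d\sum_{j=1}^d\cos\xi_j,\qquad r=\phi^2,\qquad
 J=\int(1-r)^{-9/4}.
\]
Here and below, $\int$ without limits is the average over $[-\pi,\pi]^d$. On the
torus, $1-r$ vanishes only at $0$ and $(\pi,\dots,\pi)$, and it is comparable to
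the squared distance from these two points. So $J<\infty$ when $d>9/2$. This is
the only use of the assumption $d\ge5$.

\begin{theorem}\label{thm:main}
Let $d\ge5$ and let $L$ have any distribution. If
\[
 v\,\E\big[L^2\,\ind[L\ge4]\big]\ \ge\ 2^{20}J,
\]
where the left side may be infinite, then $\cS^v$ percolates almost surely. In
particular, if $\E[L^2]=\infty$, then $\cS^v$ percolates almost surely for every
$v>0$.
\end{theorem}

Theorem A follows at once, because under \eqref{eq:loglog} we have
$\E[L^2]\ge c\sum_{\ell\ge\ell_0}1/(\ell\ln\ell)=\infty$.
Theorem~\ref{thm:main} also answers the question of \cite{RR}. Further
consequences are in Section~\ref{sec:cons}.

The proof uses no result of \cite{RR}, no capacities, no induction over scales
and no renormalisation. Its inputs are the basic properties of Poisson
processes, the characteristic function of simple random walk, Parseval's
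identity, the Cauchy--Schwarz inequality and the ergodicity of i.i.d.\ fields.

\paragraph{The method.}
We apply the second moment method to a weighted count of oriented paths. This
method goes back to Kesten's argument in Cox and Durrett \cite{CD}. It was
developed by Benjamini, Pemantle and Peres \cite{BPP}; see \cite{Amit} for a
recent use in long-range percolation.

To apply it to worms, we view a worm as a centre with two independent arms. Our
paths enter each worm on its first arm below the centre, and leave on its
second arm above the centre, in the lexicographic order. Two such paths meet
their common worms in the same order. Since the arms are independent, the second
moment is then bounded by the powers of a finite matrix indexed by worm sizes.
Parseval's identity shows that the row sums of this matrix are at most $1/2$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Centres, arms and a cutoff}

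A \emph{size} is an element of $\{1,2,4,8,\dots\}$, and the letters $n,n',n_i$
always denote sizes. Put
\[
 b_n=v\,\PP(4n\le L<8n),\qquad a_n=n^2b_n,\qquad K=2^{11}J.
\]
The hypothesis gives $\sum_n a_n\ge2^{20}J/64=8K$, while
$\sum_n n^{-1/4}=(1-2^{-1/4})^{-1}<8$. So there is a smallest size $N$ with
$\sum_{n\le N}(a_n-Kn^{-1/4})\ge0$. All earlier partial sums of this series,
including the empty one, are at most $0$. Subtracting them gives
\begin{equation}\label{eq:tail}
 \sum_{n\le n'\le N}a_{n'}\ \ge\ Kn^{-1/4}\qquad\text{for every size }n\le N.
\end{equation}
From now on all sizes are at most $N$. Put $M=\sum_{n\le N}a_n>0$.

Discard the worms of length less than $4$ or at least $8N$. From a worm with
length in $[4n,8n)$ keep only the first $4n-2$ steps. Record this piece as
$w=(n,z,X,Y)$. The \emph{centre} $z$ is its position at time $2n-1$. The
\emph{arms} $X$ and $Y$ are the paths of $2n-1$ steps from $0$ such that $z+X_s$
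and $z+Y_s$ are its positions at times $2n-1-s$ and $2n-1+s$. We now call these
pieces worms. Their traces lie in $\cS^v$.

The numbers $\eta_w$ of copies of the various $w$ are independent Poisson
variables with means $\mu(w)=b_n(2d)^{-(4n-2)}$. We only consider $w$ with
$\mu(w)>0$. For any $f\ge0$,
\begin{equation}\label{eq:mu}
 \sum_w\mu(w)f(w)=\sum_n b_n\sum_{z\in\Z^d}\bE f(n,z,X,Y),
\end{equation}
where under $\bE$ the arms are independent simple random walks of $2n-1$ steps
from $0$.

\subsection{An increasing chain of worms}

Let $\prec$ be the lexicographic order on $\Z^d$. It is a total order and is
invariant under translations. For an arm $X$ of size $n$, and for
$w=(n,z,X,Y)$, define functions on $\Z^d$ by
\[
 \lambda_X=\frac2n\sum_{s=1}^n\delta_{X_{2s-1}},\qquad
 I_w(x)=\lambda_X(x-z)\,\ind[x\prec z],\qquad
 O_w(y)=\lambda_Y(y-z)\,\ind[y\succ z].
\]
The function $\bE\lambda_X$ is even and has total mass $2$. It vanishes at $0$,
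since only odd times are used. Hence
$q_n(x)=\bE\lambda_X(x)\,\ind[x\succ0]$ is a probability mass function, and
\begin{equation}\label{eq:q}
 \bE\lambda_X(x)=q_n(x)+q_n(-x),\qquad
 \bE I_w(x)=q_n(z-x),\qquad \bE O_w(y)=q_n(y-z).
\end{equation}

Fix $t\ge1$. We define an auxiliary Markov chain $0=x_0,w_1,x_1,\dots,w_t,x_t$,
with law $Q$, which does not depend on $\eta$. From the site $x$ it chooses the
next worm $w=(n,z,X,Y)$ and the next site $y$ with probability
\begin{equation}\label{eq:step}
 \frac{n^2\mu(w)}{M}\,I_w(x)\,O_w(y).
\end{equation}
By \eqref{eq:mu}, \eqref{eq:q} and the independence of the arms, the sum of
\eqref{eq:step} over $w$ is $D(y-x)$, where
\[
 D=\frac1M\sum_n a_n\;q_n*q_n .
\]
This is a probability mass function. So \eqref{eq:step} is indeed a transition
probability, and $(x_i)$ is a random walk with step distribution $D$. Put
$G=\sum_{s=0}^{t-1}D^{*s}$, with $D^{*0}=\delta_0$.

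The worm $w_i$ visits both $x_{i-1}$ and $x_i$, and
$x_{i-1}\prec(\text{centre of }w_i)\prec x_i$. Thus \emph{the sites of the chain
are strictly increasing, and so are the centres of its worms}.

\subsection{Three Fourier estimates}

Write $\hat f(\xi)=\sum_x f(x)e^{\mathrm i\xi\cdot x}$, so that
$\bE e^{\mathrm i\xi\cdot X_s}=\phi(\xi)^s$. Define functions of $\xi$ by
\[
 \psi_n=\frac1n\sum_{s=1}^n(1-r^s),\qquad \Psi=\sum_n a_n\psi_n .
\]
Note that $0\le\psi_n\le1$ and that $\psi_n$ is nondecreasing in $n$.

\begin{lemma}\label{lem:fourier}
Let $n\le N$ and let $X$ be an arm of size $n$. Wherever $r<1$,
\[
 \textup{(a)}\ \ \bE|\hat\lambda_X|^2\le\frac{8\psi_n}{n(1-r)},\qquad
 \textup{(b)}\ \ |\hat G|\le\frac{2M}{\Psi},\qquad
 \textup{(c)}\ \ \frac{\psi_n}{\Psi}\le\frac{4}{K(1-r)^{1/4}}.
\]
\end{lemma}

\begin{proof}
(a) Expanding the square,
\[
 \bE|\hat\lambda_X|^2=\frac4{n^2}\sum_{s,s'=1}^n r^{|s-s'|}
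 \le\frac8{n^2}\sum_{s=1}^n(1+r+\dots+r^{s-1})=\frac{8\psi_n}{n(1-r)}.
\]

(b) The first identity in \eqref{eq:q} gives
$\re\hat q_n=\frac1n\sum_{s=1}^n\phi^{2s-1}$. Every complex number $\zeta$
satisfies $\re(\zeta^2)\le(\re\zeta)^2$. With Cauchy--Schwarz this gives, for
every size $n$,
\[
 \re(\hat q_n^{\,2})\le\Big(\frac1n\sum_{s=1}^n\phi^{2s-1}\Big)^2
 \le\frac1n\sum_{s=1}^n r^{2s-1}\le1-\psi_n .
\]
Hence $|1-\hat D|\ge1-\re\hat D\ge\Psi/M$. Now use
$\hat G=(1-\hat D^t)/(1-\hat D)$ and $|\hat D|\le1$.

(c) Let $j$ be the smallest size such that $j(1-r)\ge1$ or $j=N$. Then
$j\le2/(1-r)$. We claim that $\psi_j\ge\psi_n/e$. This is clear if $j=N$.
Otherwise $r^s\le e^{-s(1-r)}\le e^{-s/j}$, so
$\psi_j\ge\int_0^1(1-e^{-u})\,du=1/e$. Therefore, by \eqref{eq:tail},
\[
 \Psi\ \ge\ \psi_j\sum_{j\le n'\le N}a_{n'}
 \ \ge\ \frac{\psi_n}{e}\,K\Big(\frac{1-r}{2}\Big)^{1/4}.
\]
Since $2^{1/4}e<4$, this proves (c).
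\end{proof}

\subsection{The second moment}

Let $\Gamma=\{w_1,\dots,w_t\}$ be the set of worms in the chain, and put
\[
 Z_t=E_Q\prod_{w\in\Gamma}\frac{\eta_w}{\mu(w)},
\]
where only the chain is averaged. Then $\E Z_t=1$. If $Z_t>0$, all the worms of
some chain are present, so the cluster of $0$ in $\cS^v$ has more than $t$
sites. We will prove that
\begin{equation}\label{eq:goal}
 \E Z_t^2\le1+4N\qquad\text{for all }t.
\end{equation}
This suffices. By Cauchy--Schwarz it gives $\PP(Z_t>0)\ge1/(1+4N)$ for all $t$,
so the cluster of $0$ is infinite with probability at least $1/(1+4N)$.
Percolation is a translation-invariant event of an i.i.d.\ field indexed by
$\Z^d$, so it then has probability one.

\paragraph{Expansion over shared worms.}
Let $\Gamma'$ be an independent copy of $\Gamma$. Since
$\E\eta_w^2=\mu(w)^2+\mu(w)$,
\begin{equation}\label{eq:expand}
 \E Z_t^2=E_{Q\otimes Q}\prod_{w\in\Gamma\cap\Gamma'}\Big(1+\frac1{\mu(w)}\Big)
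 =\sum_F\frac{Q(F\subseteq\Gamma)^2}{\prod_{w\in F}\mu(w)},
\end{equation}
where $F$ runs over finite sets of worms. Let $S_k$ be the contribution of the
sets with $k$ elements. Then $S_0=1$.

Let $k\ge1$. A set $F$ contributes only if its worms have distinct centres. In
that case write $F=\{u_1,\dots,u_k\}$ with $u_i=(n_i,z_i,X^i,Y^i)$ and
$z_1\prec\dots\prec z_k$. To account for the start of the chain, we use the
conventions
\[
 n_0=1,\qquad z_0=0,\qquad O_{u_0}=\lambda_{Y^0}=\delta_0 .
\]
Centres increase along the chain. So $F\subseteq\Gamma$ means that there are
times $0=t_0<t_1<\dots<t_k\le t$ with $w_{t_i}=u_i$ for $1\le i\le k$. For given
times, \eqref{eq:step} and the Markov property show that this has probability
\[
 \Big(\sum_y O_{u_k}(y)\Big)\prod_{i=1}^k\bigg[\frac{n_i^2\mu(u_i)}{M}
 \sum_{y,x}O_{u_{i-1}}(y)\,D^{*(t_i-t_{i-1}-1)}(x-y)\,I_{u_i}(x)\bigg].
\]
The first factor is at most $2$. Sum each gap $t_i-t_{i-1}-1$ over
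$\{0,\dots,t-1\}$, and drop the indicators from the definitions of $I$ and $O$.
This gives
\[
 Q(F\subseteq\Gamma)\le2\prod_{i=1}^k\frac{n_i^2\mu(u_i)}{M}\,H_i(z_i-z_{i-1}),
 \qquad\text{where}\quad H_i=\lambda_{Y^{i-1}}*G*\lambda_{-X^i}.
\]
Insert this into \eqref{eq:expand}, enlarge the sum to all $k$-tuples of worms,
and apply \eqref{eq:mu} to each $u_i$. The sum over the centres turns
$\prod_i H_i(z_i-z_{i-1})^2$ into $\prod_i\|H_i\|_2^2$. No arm occurs in two
different $H_i$, so the expectation over the arms factorises. Thus
\begin{equation}\label{eq:Sk}
 S_k\le4\sum_{n_1,\dots,n_k}\ \prod_{i=1}^k
 \frac{n_i^2\,a_{n_i}}{M^2}\,\bE\|H_i\|_2^2 .
\end{equation}

\paragraph{Summing the series.}
Each $H_i$ is finitely supported. By Parseval's identity, the independence of
$Y^{i-1}$ and $X^i$, and Lemma~\ref{lem:fourier}(a) and (b),
\[
 \bE\|H_i\|_2^2
 =\int\bE|\hat\lambda_{Y^{i-1}}|^2\;|\hat G|^2\;\bE|\hat\lambda_{X^i}|^2
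 \le\frac{256\,M^2}{n_{i-1}n_i}\int\frac{\psi_{n_{i-1}}\psi_{n_i}}{(1-r)^2\,\Psi^2}.
\]
This includes $i=1$: there $|\hat\lambda_{Y^0}|^2=1$, while the bound in (a)
equals $8$ for $n=1$. So the $i$-th factor in \eqref{eq:Sk} is at most
$(n_i/n_{i-1})\,B(n_{i-1},n_i)$, where
\[
 B(n,n')=256\int\frac{\psi_n\;a_{n'}\psi_{n'}}{(1-r)^2\,\Psi^2}.
\]
Summing over $n'$ cancels one factor of $\Psi$. By Lemma~\ref{lem:fourier}(c),
for every $n\le N$,
\[
 \sum_{n'}B(n,n')=256\int\frac{\psi_n}{(1-r)^2\,\Psi}
 \le\frac{1024}{K}\int(1-r)^{-9/4}=\frac{1024\,J}{K}=\frac12 .
\]
The ratios $n_i/n_{i-1}$ multiply to $n_k\le N$. Summing \eqref{eq:Sk} over
$n_k,n_{k-1},\dots,n_1$ in this order therefore gives $S_k\le4N\,2^{-k}$. Hence
$\E Z_t^2=\sum_{k\ge0}S_k\le1+4N$. This is \eqref{eq:goal}, and
Theorem~\ref{thm:main} is proved. \qed

\section{Consequences}\label{sec:cons}

\begin{corollary}
For each $d\ge5$ there is $C_d<\infty$ such that, for every length
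distribution,
\[
 \frac{1}{(2d+1)\,\E[L^2]}\ \le\ v_c\ \le\ \frac{C_d}{\E[L^2]},
\]
with $1/\infty=0$. In particular, $v_c=0$ if and only if $\E[L^2]=\infty$. For
the law \eqref{eq:loglog} with a real parameter $\varepsilon$, this happens if
and only if $\varepsilon\ge-1$.
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, let $p_c<1$ be the
threshold of Bernoulli site percolation on $\Z^d$, and put $v_0=-\ln(1-p_c)$ and
$C_d=2^{20}J+9v_0$. Suppose that $v\,\E[L^2]\ge C_d$. If $v>v_0$, the starting
points of the worms already percolate. If $v\le v_0$, then
$v\,\E[L^2\ind[L\ge4]]\ge C_d-9v_0$, and Theorem~\ref{thm:main} applies.
Finally, $\sum_\ell(\ln\ln\ell)^\varepsilon/(\ell\ln\ell)$ diverges exactly when
$\varepsilon\ge-1$.
\end{proof}

In \cite{RR}, Theorem A is deduced from a more general criterion
\cite[Theorem 6.4]{RR}: for suitable constants depending on $d$, the existence
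of a ``good sequence of scales'' implies percolation. One of the conditions on
such a sequence implies
$v\,\E[L^2\ind[L\ge\underline\Delta]]\ge\underline\alpha$, where
$\underline\Delta$ and $\underline\alpha$ are two of these constants. So
Theorem~\ref{thm:main} contains that criterion too, with $\underline\Delta=4$
and $\underline\alpha=2^{20}J$.

Our proof uses only worms of length less than $8N$. Consecutive worms of a chain
share a site, so the graph of traversed edges also percolates. We do not address
percolation in slabs, which is mentioned in \cite[Remark 1.10(iii)]{RR}, or the
sharp constant of \cite{BCLRZ}.

\end{document}
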